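\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage{indentfirst}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{\large\bf A short proof of the uniform local well-posedness and inviscid limit for the Benjamin-Ono-Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Guo and Han proved that the equation $\partial_tu-\epsilon\partial_x^2u+\cH\partial_x^2u+uu_x=0$ is locally well-posed, uniformly in $\epsilon\in(0,1]$, for small data in the refined Sobolev spaces $\Ht^\sigma(\R)$, $\sigma\geq0$, and that its solutions converge to those of the Benjamin-Ono equation as $\epsilon\to0$. We give a short self-contained proof. A gauge transformation with a complex exponent and the $L^4$ Strichartz estimate bound complex-valued solutions in $L^2$. The Lipschitz estimates at every regularity then follow from Cauchy's inequalities. No Bourgain-type space is needed.
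\end{abstract}

\section{Introduction}

This paper concerns the Benjamin-Ono-Burgers (BOB) equation
\begin{equation}\label{BOB}
\begin{cases}
\partial_tu-\epsilon\partial_x^2u+\cH\partial_x^2u+uu_x=0,\qquad x\in\R,\ t\geq0,\\
u(x,0)=\phi(x).
\end{cases}
\end{equation}
Here $0<\epsilon\leq1$, and the Hilbert transform $\cH$ is the Fourier multiplier with symbol $-i\,{\rm sgn}\,\xi$. Edwin and Roberts \cite{ER} derived \eqref{BOB} in solar physics. Without the viscous term it becomes the Benjamin-Ono (BO) model for internal waves \cite{Be,Ono},
\begin{equation}\label{BO}
\partial_tu+\cH\partial_x^2u+uu_x=0,\qquad u(x,0)=\phi(x).
\end{equation}

Tao \cite{Tao} solved \eqref{BO} in $H^1$ by a gauge transformation of Cole-Hopf type. Ionescu and Kenig \cite{IK} reached $L^2$, and their proof was simplified by Molinet and Pilod \cite{MP} and by Ifrim and Tataru \cite{IT}. Complete integrability has since given well-posedness in $H^\sigma$ for $\sigma>-1/2$ \cite{KLV}. The inviscid limit for \eqref{BOB} was established in $H^\sigma$, $\sigma\geq1$, by Guo, Peng, Wang and Wang \cite{GPWW}, and in $H^{1/2}$ by Molinet \cite{Mo}. Chen, Guo and Han \cite{CGH} went down to $L^2$ regularity, for small data with a low-frequency structure of the kind used in \cite{IK2}. Their proof, the only one we know of, establishes uniform linear estimates in sums of weighted $X^{s,b}$ spaces and $L^1_xL^2_t$ spaces, and it relies on the dyadic bilinear estimates of \cite{IK,IK2}.

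Our purpose is to prove their theorem without these spaces and estimates. The argument rests on two observations.

First, a gauge transformation can be used in spite of the dissipation, which was regarded as an obstacle in \cite{CGH,Mo}. Let $\Pi_\pm$ be the projections onto positive and negative frequencies, let $u_\pm=\Pi_\pm u$, and let $U$ be a suitable primitive of $u$. With
\[
a=\epsilon+i,\qquad E=e^{-U/(2a)},\qquad w=\Pi_+(Eu_+),
\]
one has the exact equation
\begin{equation}\label{gauge}
w_t-aw_{xx}=\Pi_+\big(E\,\partial_x\Pi_-(u_+u_-)\big)-\frac{\epsilon}{a}\,\Pi_+\big(Eu_+\partial_xu_-\big).
\end{equation}
In the first term on the right the projections move the derivative onto $E$, so this term behaves like $u^3$. In the second term the derivative comes with a factor $\epsilon$ and is controlled by the dissipation. Thus $w$ can be estimated like a solution of the cubic Schr\"odinger equation.

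Second, this estimate holds for complex-valued solutions. For fixed $\epsilon>0$ the solution depends holomorphically on the data, so a uniform bound is automatically a uniform Lipschitz bound. Applied to complex translates of the data, the same principle gives all the higher Sobolev estimates. We therefore never estimate derivatives or differences of the gauged unknown.

Several ingredients come from earlier work. For $\epsilon=0$ the factor $E$ is Tao's \cite{Tao}. The unknown in \cite{Tao,MP} is essentially $\Pi_+(Eu)$, and replacing $u$ by $u_+$ amounts to a normal form correction. The idea of combining a normal form with the gauge to obtain a cubic equation is taken from Ifrim and Tataru \cite{IT}, who do this for \eqref{BO} on each dyadic block; theirs is the closest earlier argument. That a low-frequency condition makes complex data admissible for \eqref{BO} was suggested in \cite[Remark 1.1]{BP} and proved in \cite{IK2}. Lemma \ref{calderon} is a form of Calder\'on's commutator estimate \cite{Ca}, and its proof by imaginary powers is a classical device, cf.\ \cite{CM}. Deriving regularity from translation invariance and analytic dependence is known as the parameter trick, cf.\ \cite{An}. The telescoping sum in Section \ref{sec5} is familiar from nonlinear interpolation \cite{ABITZ}.

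We now recall the spaces of \cite{CGH}. In terms of the dyadic cutoffs $\eta_k,\chi_k$ fixed in Section \ref{sec2}, the Banach space $\Ht^\sigma$, $\sigma\geq0$, consists of those $\phi\in L^2(\R)$ for which
\[
\|\phi\|_{\Ht^\sigma}^2=\|\eta_0\widehat\phi\|_{B_0}^2+\sum_{k\geq1}2^{2\sigma k}\|\eta_k\widehat\phi\|_{L^2}^2<\infty,
\]
where, for $f$ supported in $[-2,2]$,
\[
\|f\|_{B_0}=\inf_{f=g+h}\Big(\|\mathcal F^{-1}g\|_{L^1}+\sum_{k\leq1}2^{-k/2}\|\chi_kh\|_{L^2}\Big).
\]
We set $\Ht^\infty=\bigcap_\sigma\Ht^\sigma$ and write $B(r,Y)$ for the open ball of radius $r$ about $0$ in $Y$.

\begin{thm}[Chen, Guo and Han]\label{main}
There is an absolute constant $\delta>0$ such that the following statements hold for real-valued data.

(a) If $\epsilon\in(0,1]$ and $\phi\in B(\delta,\Ht^0)\cap\Ht^\infty$, then \eqref{BOB} has exactly one solution $S^\infty_\epsilon(\phi)$ in $C([0,1];\Ht^\infty)$.

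(b) The map $S^\infty_\epsilon$ has a unique Lipschitz extension
\[
S^0_\epsilon:B(\delta,\Ht^0)\to C([0,1];\Ht^0).
\]
Its Lipschitz constant is bounded independently of $\epsilon$, and $S^0_\epsilon(\phi)$ solves \eqref{BOB}.

(c) For every $\sigma\geq0$, the restriction $S^\sigma_\epsilon$ of $S^0_\epsilon$ to $B(\delta,\Ht^0)\cap\Ht^\sigma$ takes values in $C([0,1];\Ht^\sigma)$. For all $R>0$, $\epsilon\in(0,1]$ and $\phi,\phi'\in B(\delta,\Ht^0)\cap B(R,\Ht^\sigma)$,
\[
\sup_{t\in[0,1]}\|S^\sigma_\epsilon(\phi)(t)-S^\sigma_\epsilon(\phi')(t)\|_{\Ht^\sigma}\leq C_\sigma(1+R)\|\phi-\phi'\|_{\Ht^\sigma}.
\]

(d) Let $S^\sigma$ be the solution map of \eqref{BO}. For $\sigma\geq0$ and $\phi\in B(\delta,\Ht^0)\cap\Ht^\sigma$,
\[
\lim_{\epsilon\to0}\|S^\sigma_\epsilon(\phi)-S^\sigma(\phi)\|_{C([0,1];\Ht^\sigma)}=0.
\]
\end{thm}

As usual, $S^\sigma$ is the continuous extension of the solution map for smooth data. Its existence on the ball will come out of the proof.

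In \cite{CGH} the equation is posed for $t\geq0$, but the theorem is written on $[-1,1]$. For negative times it has to be read with the sign of the viscosity reversed. Remark \ref{negative} shows that this version follows from Theorem \ref{main}, and that the literal one is false. Complex data are covered in Remark \ref{complex}.

\medskip
{\bf Notations.} From now on functions are complex-valued unless stated otherwise. Constants in $\lesssim$ are absolute except for the dependence shown by subscripts; in particular they never depend on $\epsilon$. We write $\widehat f(\xi)=\mathcal Ff(\xi)=\int e^{-ix\xi}f(x)\,dx$, $D=-i\partial_x$ and $\tau_yf=f(\cdot+y)$. We abbreviate $C_tY=C([0,1];Y)$ and $L^p_T=L^p(\R\times[0,T])$. A function is called \emph{smooth on $[0,T]$} if it belongs to $C^1([0,T];H^m)$ for every $m$.

\section{Function spaces and known results}\label{sec2}

Fix an even function $\eta_0\in C_c^\infty(\R;[0,1])$ with $\eta_0(\xi)=1$ for $|\xi|\leq5/4$ and $\eta_0(\xi)=0$ for $|\xi|\geq8/5$. Put $\chi_k(\xi)=\eta_0(2^{-k}\xi)-\eta_0(2^{1-k}\xi)$ for $k\in\mathbb Z$, and $\eta_k=\chi_k$ for $k\geq1$. For $k\geq0$ let $P_k=\eta_k(D)$ and $P_{\leq k}=\eta_0(2^{-k}D)$, and let $P_{\leq-1}=0$. The only auxiliary space-time norm we use is
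\[
\|u\|_{X_T}=\sup_{0\leq t\leq T}\|u(t)\|_{L^2}+\|u\|_{L^4_T}.
\]

We list some direct consequences of the definition of $\Ht^\sigma$. Since $\|f\|_{L^2}\lesssim\|f\|_{B_0}$,
\begin{equation}\label{equiv}
\|\phi\|_{\Ht^\sigma}\sim_\sigma\|\eta_0\widehat\phi\|_{B_0}+\|\phi\|_{H^\sigma}.
\end{equation}
The norm increases with $\sigma$ and is invariant under translation, reflection and complex conjugation. If $\phi\in\Ht^\sigma$, then $P_{\leq k}\phi\in\Ht^\infty$ and $P_{\leq k}\phi\to\phi$ in $\Ht^\sigma$, because the $B_0$ part of the difference vanishes for $k\geq1$. Also $\|K*\phi\|_{\Ht^0}\leq\|K\|_{L^1}\|\phi\|_{\Ht^0}$. Hence
\begin{gather}
\|P_{\leq k}\phi\|_{\Ht^0}\lesssim\|\phi\|_{\Ht^0},\qquad
\sum_{k\geq0}2^{2\sigma k}\|P_k\phi\|_{\Ht^0}^2\lesssim_\sigma\|\phi\|_{\Ht^\sigma}^2,\label{LP}\\
\|\partial_xf\|_{\Ht^0}\lesssim2^k\|f\|_{\Ht^0}\quad\text{if }{\rm supp}\,\widehat f\subset[-2^{k+1},2^{k+1}].\label{bernstein}
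\end{gather}
Beyond this, we need two facts about low frequencies.

\begin{lem}\label{low}
(a) The primitive $\Phi(x)=\int_0^x\phi$ satisfies $\|\Phi\|_{L^\infty}\lesssim\|\phi\|_{\Ht^0}$.

(b) If $V\in H^{-1}$, then $\|\eta_0\widehat{V_x}\|_{B_0}\lesssim\|V\|_{H^{-1}}$.
\end{lem}
{\bf Proof.} (a) If $\eta_0\widehat\phi=g+h$, then
\[
\widehat\phi=\eta_0(\cdot/2)\,g+\sum_{k\leq1}\chi_kh+(1-\eta_0)\widehat\phi.
\]
The inverse transform of the first term has $L^1$ norm $\lesssim\|\mathcal F^{-1}g\|_{L^1}$. For the other terms we use Plancherel's theorem, the Cauchy-Schwarz inequality and the bound $|\widehat{{\bf 1}_I}(\xi)|\leq2/|\xi|$, valid for every bounded interval $I$. This gives
\[
\Big|\int_I\phi\Big|\lesssim\|\mathcal F^{-1}g\|_{L^1}+\sum_{k\leq1}2^{-k/2}\|\chi_kh\|_{L^2}+\|\phi\|_{L^2}.
\]

(b) Taking $g=0$ gives the bound $C\sum_{k\leq1}2^{k/2}\|\eta_0\widehat V\|_{L^2}\lesssim\|V\|_{H^{-1}}$. $\hfill\Box$

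\begin{defn}
Let $\epsilon\in[0,1]$. A solution on $[0,T]$ with data $\phi$ is a function $u\in C([0,T];L^2)$ such that
\begin{equation}\label{V}
u(t)=\phi+\partial_xV(t),\qquad\text{where }\ V(t)=\int_0^t\Big(\epsilon u_x-\cH u_x-\frac12u^2\Big)\,ds.
\end{equation}
\end{defn}
Since $L^1\subset H^{-1}$, we have $V\in C^1([0,T];H^{-1})$, and \eqref{V} says exactly that \eqref{BOB} holds in the sense of distributions. The next lemma allows us to measure solutions in ordinary Sobolev spaces.

\begin{lem}\label{upgrade}
Let $u,u'\in C_tH^\sigma$ be solutions with viscosities $\epsilon,\epsilon'\in[0,1]$ and data $\phi,\phi'\in\Ht^0$, both of norm at most $1$ in $C_tL^2$. Then $u,u'\in C_t\Ht^\sigma$ and
\[
\|u-u'\|_{C_t\Ht^\sigma}\lesssim_\sigma\|u-u'\|_{C_tH^\sigma}+\|\phi-\phi'\|_{\Ht^0}+|\epsilon-\epsilon'|.
\]
\end{lem}
{\bf Proof.} The functions $V,V'\in C_tH^{-1}$ associated with $u,u'$ by \eqref{V} satisfy $\|V-V'\|_{C_tH^{-1}}\lesssim\|u-u'\|_{C_tL^2}+|\epsilon-\epsilon'|$. Now apply \eqref{equiv} and Lemma \ref{low}(b). $\hfill\Box$

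\medskip
We shall use the following textbook results.

\emph{Mikhlin's theorem} \cite{Gr}. If $|m(\xi)|+|\xi m'(\xi)|\leq A$ for $\xi\neq0$, then $m(D)$ has norm at most $C_pA$ on $L^p(\R)$, $1<p<\infty$. In particular $\Pi_\pm={\bf 1}_{\pm D>0}$ are bounded on $L^4$ and $L^{4/3}$, and $|D|^{i\gamma}$ has norm $\lesssim1+|\gamma|$ on $L^4$ for real $\gamma$.

\emph{Holomorphic maps} \cite{HP,Mu}. Compositions and uniform limits of holomorphic maps between open subsets of complex Banach spaces are holomorphic. A vector-valued holomorphic function $G$ bounded by $A$ on the disc $|y|<d$ satisfies Cauchy's inequalities $\|G^{(m)}(0)\|\leq m!Ad^{-m}$. Applying the case $m=1$ on complex lines, we see that if $F$ is holomorphic and bounded by $A$ on the $d$-neighbourhood of a convex set $\Omega$, then
\begin{equation}\label{cauchy}
\|F(\phi)-F(\phi')\|\leq\frac Ad\,\|\phi-\phi'\|,\qquad\phi,\phi'\in\Omega.
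\end{equation}

Finally we record the standard parabolic theory for a fixed $\epsilon$.

\begin{lem}\label{local}
Let $\epsilon\in(0,1]$. Solutions are determined by their data. There is an integer $n=n(\epsilon)\geq1$ such that every $\phi\in B(2,L^2)$ has a solution $u$ on $[0,1/n]$. The map $\phi\mapsto u\in C([0,1/n];L^2)$ is holomorphic, and $u$ is smooth if $\phi\in H^\infty$.
\end{lem}
{\bf Proof.} Let $W_\epsilon(t)$ be the multiplier with symbol $e^{-it\xi|\xi|-\epsilon t\xi^2}$. Then \eqref{V} is equivalent to
\begin{equation}\label{duhamel}
u(t)=W_\epsilon(t)\phi-\frac12\int_0^tW_\epsilon(t-s)\partial_x(u^2)(s)\,ds.
\end{equation}
By Plancherel's theorem, $\|W_\epsilon(t)\partial_xf\|_{L^2}\lesssim(\epsilon t)^{-3/4}\|f\|_{L^1}$. So the bilinear map in \eqref{duhamel} has norm $\lesssim\epsilon^{-3/4}T^{1/4}$ on $C([0,T];L^2)$. This gives uniqueness and, for $T=1/n$ small, a contraction on the closed ball of radius $3$. The Picard iterates are continuous polynomials in $\phi$ and converge uniformly on $B(2,L^2)$, so their limit is holomorphic.

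If $\phi\in H^\infty$, then $y\mapsto\tau_y\phi$ is a $C^\infty$ curve in $B(2,L^2)$. Its image $y\mapsto\tau_yu$ is therefore a $C^\infty$ curve in $C([0,1/n];L^2)$. Differentiating at $y=0$ shows that $\partial_x^mu\in C([0,1/n];L^2)$ for all $m$. Regularity in time follows from \eqref{V}. $\hfill\Box$

\section{Uniform linear estimates}

In this section and the next, $0<\epsilon\leq1$, $0<T\leq1$ and $a=\epsilon+i$. We first check that the usual proof of the $L^4$ Strichartz estimate is unaffected by the dissipation.

\begin{lem}\label{strichartz}
If $w$ is smooth on $[0,T]$ and $w_t-aw_{xx}=F$, then
\[
\|w\|_{X_T}\lesssim\|w(0)\|_{L^2}+\|F\|_{L^{4/3}_T}.
\]
\end{lem}
{\bf Proof.} Let ${\rm Re}\,z\geq0$, $z\neq0$. The operator $e^{z\partial_x^2}$ is a contraction on $L^2$, and its kernel $(4\pi z)^{-1/2}e^{-x^2/(4z)}$ is bounded by $|z|^{-1/2}$. By the Riesz-Thorin theorem it maps $L^{4/3}$ to $L^4$ with norm at most $|z|^{-1/4}$. Put $(Af)(t)=e^{ta\partial_x^2}f$. Then $w=Aw(0)+JF$, and
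\[
JF(t)=\int_0^te^{(t-s)a\partial_x^2}F(s)\,ds,\qquad
AA^*F(t)=\int_0^Te^{(ta+s\bar a)\partial_x^2}F(s)\,ds.
\]
In both integrals the coefficient of $\partial_x^2$ has nonnegative real part and modulus at least $|t-s|$. Since $|t|^{-1/4}\in L^2(-1,1)$, Young's inequality in time shows that $J$ and $AA^*$ are uniformly bounded from $L^{4/3}_T$ to $L^4_T$. Hence $A$ is uniformly bounded from $L^2$ to $L^4_T$, and the $L^4_T$ estimate follows. The $L^2$ estimate then follows from the energy inequality
\[
\|w(t)\|_{L^2}^2\leq\|w(0)\|_{L^2}^2+2\|F\|_{L^{4/3}_T}\|w\|_{L^4_T}.
\]
This proves the lemma. $\hfill\Box$

\begin{lem}\label{dissipation}
If $u,G$ are smooth on $[0,T]$ and $u_t-\epsilon u_{xx}+\cH u_{xx}=G_x$, then
\[
\epsilon\|u_x\|_{L^2_T}\leq\|u(0)\|_{L^2}+\|G\|_{L^2_T}.
\]
\end{lem}
{\bf Proof.} Multiply by $\epsilon\bar u$, integrate and take real parts. As $\cH\partial_x^2$ is skew-adjoint, the number $Q=\epsilon\|u_x\|_{L^2_T}$ satisfies $Q^2\leq\frac\epsilon2\|u(0)\|_{L^2}^2+\|G\|_{L^2_T}Q$, which implies the claim. $\hfill\Box$

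\section{Bilinear estimate and a priori bound}

We need only one bilinear estimate, and it does not involve time.

\begin{lem}\label{calderon}
If $E\in L^\infty(\R)$, $E_x\in L^2\cap L^4$ and $g\in H^1$, then
\[
\|\Pi_+(E\,\partial_x\Pi_-g)\|_{L^{4/3}}\lesssim\|E_x\|_{L^4}\|g\|_{L^2}.
\]
\end{lem}
{\bf Proof.} Replacing $g$ by $\Pi_-g$ and approximating in $H^1$, we may assume that $\widehat g\in C_c^\infty((-\infty,0))$. Let $f=E_x$. Away from the origin the distribution $\widehat E$ equals $\widehat f(\xi)/(i\xi)$. So for $\xi>0$,
\[
\widehat{Eg_x}(\xi)=-\frac1{2\pi}\int_{\mu<0}\frac{|\mu|}{|\xi-\mu|}\,\widehat f(\xi-\mu)\,\widehat g(\mu)\,d\mu.
\]
Extend $e^{-s}$ from $s\geq0$ to a Schwartz function on $\R$. By Fourier inversion there is a Schwartz function $\kappa$ such that $e^{-s}=\int\kappa(\gamma)e^{i\gamma s}\,d\gamma$ for $s\geq0$. We use this with $s=\log(|\xi-\mu|/|\mu|)$, which is positive because $\mu<0<\xi$, and obtain
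\[
\Pi_+(Eg_x)=-\int_\R\kappa(\gamma)\,\Pi_+\big(|D|^{i\gamma}f\cdot|D|^{-i\gamma}g\big)\,d\gamma.
\]
By H\"older's inequality and Mikhlin's theorem, the $L^{4/3}$ norm of the integrand is $\lesssim|\kappa(\gamma)|(1+|\gamma|)\|f\|_{L^4}\|g\|_{L^2}$. This is integrable in $\gamma$. $\hfill\Box$

\medskip
Let $u$ be a smooth solution on $[0,T]$ with data $\phi\in\Ht^0$. With $\Phi$ as in Lemma \ref{low} and $V$ as in \eqref{V}, define
\[
U=\Phi+V,\qquad E=e^{-U/(2a)},\qquad w=\Pi_+(Eu_+).
\]
The functions $E$, $E_t$ and all their $x$-derivatives are bounded, and $w$ is smooth.

\begin{lem}\label{identity}
The function $w$ satisfies \eqref{gauge}.
\end{lem}
{\bf Proof.} Write $L=\partial_t-a\partial_x^2$. Since $\cH=-i+2i\Pi_-$, \eqref{V} gives $U_x=u$ and $LU=-2i\partial_xu_--\frac12u^2$. Therefore
\[
E_x=-\frac{u}{2a}E,\qquad LE=\Big(-\frac{LU}{2a}-\frac{u^2}{4a}\Big)E=\frac ia\,E\,\partial_xu_-.
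\]
Next apply $\Pi_+$ to \eqref{BOB}. As $\Pi_+(u_+^2)=u_+^2$ and $\Pi_+(u_-^2)=0$,
\[
Lu_+=-u_+\partial_xu_+-\partial_x\Pi_+(u_+u_-).
\]
Using $u=u_++u_-$ and $i/a=1-\epsilon/a$, we find
\begin{align*}
L(Eu_+)&=u_+LE+E\,Lu_+-2aE_x\partial_xu_+\\
&=E\Big(\frac ia\,u_+\partial_xu_-+u_-\partial_xu_+-\partial_x\Pi_+(u_+u_-)\Big)\\
&=E\Big(\partial_x\Pi_-(u_+u_-)-\frac\epsilon a\,u_+\partial_xu_-\Big).
\end{align*}
It remains to apply $\Pi_+$. $\hfill\Box$

\begin{prop}\label{apriori}
There is an absolute constant $\rho_0\in(0,1)$ such that every smooth complex-valued solution on $[0,T]$ with data $\phi\in B(\rho_0,\Ht^0)$ satisfies $\|u\|_{X_T}\leq1$.
\end{prop}
{\bf Proof.} Put $\rho=\|\phi\|_{\Ht^0}\leq1$ and $M=\|u\|_{X_T}$, and suppose first that $M\leq1$. By \eqref{V}, at each time
\[
\|V\|_{L^\infty}\lesssim\|V\|_{H^1}\lesssim\|V\|_{H^{-1}}+\|u-\phi\|_{L^2}\lesssim M.
\]
Lemma \ref{low}(a) now gives $|U|\lesssim\rho+M$. Since $|a|\geq1$, it follows that
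\begin{equation}\label{E}
|E|\lesssim1,\qquad|E-1|\lesssim\rho+M,\qquad|E_x|\lesssim|u|.
\end{equation}
In particular $\|w(0)\|_{L^2}\lesssim\rho$. Apply Lemma \ref{strichartz} to \eqref{gauge}. We estimate the first term on the right by Lemma \ref{calderon}, and the second by H\"older's inequality and Lemma \ref{dissipation} with $G=-u^2/2$:
\begin{align*}
\|w\|_{X_T}&\lesssim\rho+\|E_x\|_{L^4_T}\|u_+u_-\|_{L^2_T}+\|u_+\|_{L^4_T}\,\epsilon\|u_x\|_{L^2_T}\\
&\lesssim\rho+M^3+M(\rho+M^2).
\end{align*}
To recover $u_+$, write $u_+=w-\Pi_+((E-1)u_+)$. By \eqref{E},
\[
\|u_+\|_{X_T}\lesssim\|w\|_{X_T}+(\rho+M)M\lesssim\rho+M^2.
\]
The function $\bar u$ is also a solution, with the same $\rho$ and $M$, and $\Pi_+\bar u=\overline{u_-}$. So $u_-$ obeys the same bound. Hence there is an absolute $C_0\geq1$ such that $\|\phi\|_{L^2}\leq C_0\rho$ and
\begin{equation}\label{boot}
M\leq1\quad\Longrightarrow\quad M\leq C_0(\rho+M^2).
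\end{equation}

Take $\rho_0=1/(4C_0^2)$ and let $\rho<\rho_0$. The continuous function $t\mapsto\|u\|_{X_t}$ starts below $1/(2C_0)$. By \eqref{boot}, applied on $[0,t]$, it never takes the value $1/(2C_0)$. So it stays below this value on $[0,T]$. $\hfill\Box$

\section{Proof of Theorem \ref{main}}\label{sec5}

In Steps 1--3 the data are complex-valued.

\medskip
{\bf Step 1. The solution map.} Fix $\epsilon\in(0,1]$ and let $n$ be as in Lemma \ref{local}. We claim, for $j=0,\dots,n$, that every $\phi\in B(\rho_0,\Ht^0)$ has a solution in $C([0,j/n];L^2)$ which depends holomorphically on $\phi$, is smooth if $\phi\in\Ht^\infty$, and has norm at most $1$.

For $j=0$ this holds because $\|\phi\|_{L^2}\leq C_0\rho_0\leq1$. If it holds for some $j<n$, then Lemma \ref{local}, applied to $u(j/n)$, extends the solution to $[0,(j+1)/n]$ and preserves holomorphy and smoothness. The bound on the longer interval follows from Proposition \ref{apriori} when $\phi\in\Ht^\infty$, and then for all $\phi$ by density and continuity. This proves the claim.

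We obtain holomorphic maps
\[
S_\epsilon:B(\rho_0,\Ht^0)\to C_tL^2,\qquad\|S_\epsilon(\phi)\|_{C_tL^2}\leq1.
\]
By uniqueness, $S_\epsilon(0)=0$, and $S_\epsilon$ commutes with translations and with complex conjugation. In particular real data give real solutions. By \eqref{cauchy},
\begin{equation}\label{lip0}
\|S_\epsilon(\phi)-S_\epsilon(\phi')\|_{C_tL^2}\leq\frac2{\rho_0}\|\phi-\phi'\|_{\Ht^0},\qquad\phi,\phi'\in B(\rho_0/2,\Ht^0).
\end{equation}

{\bf Step 2. Higher regularity.} We find an absolute $\delta\in(0,\rho_0/4]$ such that, for every $\sigma\geq0$,
\begin{equation}\label{tame}
\|S_\epsilon(\phi)\|_{C_tH^\sigma}\lesssim_\sigma\|\phi\|_{\Ht^\sigma},\qquad\phi\in B(2\delta,\Ht^0)\cap\Ht^\sigma.
\end{equation}

Suppose that $f\in\Ht^0$ and ${\rm supp}\,\widehat f\subset[-2^{k+1},2^{k+1}]$. By \eqref{bernstein}, the series $\tau_yf=\sum_{m\geq0}y^m\partial_x^mf/m!$ extends the translates of $f$ to an entire $\Ht^0$-valued function of $y$, and $\|\tau_yf\|_{\Ht^0}\leq e^{C2^k|y|}\|f\|_{\Ht^0}$. Put $c_k=\|P_k\phi\|_{\Ht^0}$. In view of \eqref{LP}, there is an absolute $C_1\geq1$ such that, for $k\geq0$ and complex $y$ with $|y|<2^{-k}$,
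\[
\|\tau_yP_{\leq k}\phi\|_{\Ht^0},\ \|\tau_yP_{\leq k-1}\phi\|_{\Ht^0}\leq C_1\|\phi\|_{\Ht^0},\qquad\|\tau_yP_k\phi\|_{\Ht^0}\leq C_1c_k.
\]
We fix $\delta=\rho_0/(4C_1)$. For $\phi\in B(2\delta,\Ht^0)$ the function
\[
G_k(y)=S_\epsilon(\tau_yP_{\leq k}\phi)-S_\epsilon(\tau_yP_{\leq k-1}\phi)
\]
is then holomorphic on the disc $|y|<2^{-k}$, and \eqref{lip0} gives $\|G_k(y)\|_{C_tL^2}\lesssim c_k$ there. Let $v_k=G_k(0)$. For real $y$ we have $G_k(y)=\tau_yv_k$, so that $\partial_x^mv_k=G_k^{(m)}(0)$. Cauchy's inequalities yield $\|\partial_x^mv_k\|_{C_tL^2}\lesssim_m2^{mk}c_k$ for all $m\geq0$. Consequently
\[
\|P_jv_k\|_{C_tL^2}\lesssim_m\min\big(1,2^{m(k-j)}\big)\,c_k,\qquad j,k\geq0.
\]

By \eqref{lip0}, the telescoping series $\sum_kv_k$ converges to $S_\epsilon(\phi)$ in $C_tL^2$. If $\sigma>0$, choose an integer $m>\sigma$ and put $\theta=\min(\sigma,m-\sigma)>0$. Then
\[
2^{\sigma j}\|P_jS_\epsilon(\phi)\|_{C_tL^2}\lesssim_\sigma\sum_{k\geq0}2^{-\theta|j-k|}\,2^{\sigma k}c_k.
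\]
By Young's inequality and \eqref{LP}, the $\ell^2_j$ norm of the right side is $\lesssim_\sigma\|\phi\|_{\Ht^\sigma}$. Hence $\sum_jP_jS_\epsilon(\phi)$ converges in $C_tH^\sigma$, and \eqref{tame} holds. For $\sigma=0$, \eqref{tame} is contained in \eqref{lip0}.

\medskip
{\bf Step 3. Proof of (a), (b) and (c).} Consider the convex set $\Omega=B(\delta,\Ht^0)\cap B(R,\Ht^\sigma)$. Its $\delta$-neighbourhood in $\Ht^\sigma$ lies in $B(2\delta,\Ht^0)\cap B(R+1,\Ht^\sigma)$. On this neighbourhood the map $P_{\leq j}S_\epsilon$ is holomorphic with values in $C_tH^\sigma$. By \eqref{tame} it is bounded by $C_\sigma(1+R)$, uniformly in $j$ and $\epsilon$. We apply \eqref{cauchy} and let $j\to\infty$ to get
\begin{equation}\label{lip}
\|S_\epsilon(\phi)-S_\epsilon(\phi')\|_{C_tH^\sigma}\lesssim_\sigma(1+R)\|\phi-\phi'\|_{\Ht^\sigma},\qquad\phi,\phi'\in\Omega.
\end{equation}
By Lemma \ref{upgrade}, the solutions belong to $C_t\Ht^\sigma$, and \eqref{lip} holds with the norm of $C_t\Ht^\sigma$ on the left.

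Let $S^\sigma_\epsilon$, $0\leq\sigma\leq\infty$, be the restriction of $S_\epsilon$ to $B(\delta,\Ht^0)\cap\Ht^\sigma$. We have just proved (c). The case $\sigma=0$ and the density of $\Ht^\infty$ give (b). Since $\delta$ does not depend on $\sigma$, we also obtain the existence in (a). The uniqueness in (a) is part of Lemma \ref{local}.

\medskip
{\bf Step 4. Proof of (d).} First let $\phi\in B(\delta,\Ht^0)\cap\Ht^\infty$ be real. If $u,u'$ are smooth real solutions with data $\phi$ and viscosities $\epsilon,\epsilon'\in[0,1]$, then $z=u-u'$ satisfies $z(0)=0$ and
\[
z_t-\epsilon z_{xx}+\cH z_{xx}+\tfrac12\big((u+u')z\big)_x=(\epsilon-\epsilon')u'_{xx}.
\]
Multiplying by $z$ and integrating by parts, we get
\[
\frac d{dt}\|z\|_{L^2}^2\leq\frac12\|(u+u')_x\|_{L^\infty}\|z\|_{L^2}^2+2|\epsilon-\epsilon'|\,\|u'_{xx}\|_{L^2}\|z\|_{L^2}.
\]
By Gronwall's inequality,
\begin{equation}\label{rate}
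\|u-u'\|_{C_tL^2}\leq K|\epsilon-\epsilon'|,
\end{equation}
where $K$ depends only on a bound for $u$ and $u'$ in $C_tH^2$.

By \eqref{tame}, the family $S_\epsilon(\phi)$ is bounded in every $C_tH^m$. Interpolating with \eqref{rate}, we see that it converges in every $C_tH^m$ as $\epsilon\to0$. Passing to the limit in \eqref{V} shows that the limit $S(\phi)$ is a smooth real solution of \eqref{BO}. It is the only one, by \eqref{rate} with $\epsilon=\epsilon'=0$. The estimate \eqref{lip} passes to the limit as well. So $S$ extends by continuity to all real data in $B(\delta,\Ht^0)\cap\Ht^\sigma$, and this extension is by definition $S^\sigma$. It satisfies \eqref{lip}, and its values are solutions of \eqref{BO} of norm at most $1$ in $C_tL^2$.

Now let $\phi\in B(\delta,\Ht^0)\cap\Ht^\sigma$ be real, and take $R>\|\phi\|_{\Ht^\sigma}$. For large $k$ the real function $P_{\leq k}\phi$ belongs to $\Omega\cap\Ht^\infty$. The smooth case and \eqref{lip}, applied to $S_\epsilon$ and to $S^\sigma$, give
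\[
\limsup_{\epsilon\to0}\|S_\epsilon(\phi)-S^\sigma(\phi)\|_{C_tH^\sigma}\lesssim_\sigma(1+R)\|\phi-P_{\leq k}\phi\|_{\Ht^\sigma}.
\]
The right side tends to $0$ as $k\to\infty$. Finally, Lemma \ref{upgrade} with $\epsilon'=0$ and $\phi'=\phi$ turns convergence in $C_tH^\sigma$ into convergence in $C_t\Ht^\sigma$. Theorem \ref{main} is proved. $\hfill\Box$

\begin{rem}[Negative times]\label{negative}\rm
The substitution $u(x,t)\mapsto u(-x,-t)$ changes $\epsilon$ into $-\epsilon$ in \eqref{BOB} and preserves all the norms. So Theorem \ref{main} holds on $[-1,1]$ if the viscosity is $\epsilon\,{\rm sgn}\,t$. This corresponds to the damping factor $e^{-\epsilon|t|\xi^2}$ used in the proof of \cite[Lemma 3.1]{CGH}.

For \eqref{BOB} itself, (a) and (b) cannot both hold on $[-1,1]$, even for a single $\epsilon>0$. Indeed, they would give $\|u\|_{C([-1,0];L^2)}\leq K\|\phi\|_{\Ht^0}$ for some $K$. Take a real $\phi\neq0$ with spectrum in $N\leq|\xi|\leq2N$, $N\geq2$. Write Duhamel's formula from time $-1$ to time $0$ and project it onto $|\xi|\geq N$. The estimate in the proof of Lemma \ref{local} gives
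\[
\|\phi\|_{L^2}\lesssim Ke^{-\epsilon N^2}\|\phi\|_{L^2}+\epsilon^{-3/4}K^2\|\phi\|_{L^2}^2,
\]
which fails when $N$ is large and $\phi$ is small.
\end{rem}

\begin{rem}[Complex data]\label{complex}\rm
Steps 1--3 prove (a), (b) and (c) for complex data. The convergence in (d) also extends to complex $\phi\in B(\delta/3,\Ht^0)\cap\Ht^\sigma$. The functions $\zeta\mapsto S_\epsilon({\rm Re}\,\phi+\zeta\,{\rm Im}\,\phi)$ on $|\zeta|<2$ are holomorphic in $C_tL^2$, and they are continuous and uniformly bounded in $C_tH^\sigma$. By Cauchy's formula they are holomorphic in $C_tH^\sigma$. They converge for real $\zeta$ as $\epsilon\to0$, hence also at $\zeta=i$ by Vitali's theorem \cite{HP}. The limit solves \eqref{BO}, and Lemma \ref{upgrade} gives convergence in $C_t\Ht^\sigma$.
\end{rem}

\end{document}
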